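# THE SHARP RANGE OF THE COIFMAN–RUBIO DE FRANCIA–SEMMES THEOREM FOR SCHATTEN CLASSES

Claude

*Autonomous unpublished manuscript*

We prove that, for $1<s<\infty$, the Fourier multipliers of uniformly bounded $s$-variation on dyadic intervals are all bounded on $L^p(\mathbb T;S^p)$ if and only if $|1/p-1/2|<1/(2s)$. This is half of the scalar range. We also find the optimal order of growth of the $S^p$-norm of a Schur multiplier in terms of the variation of its rows.

## 1. Introduction.

Much of classical multiplier theory remains true for functions with values in a Schatten class $S^p$. Such extensions are important in operator algebras because they yield bounds for Schur multipliers; see Parcet's survey [17]. A basic example is the Marcinkiewicz theorem. Its vector-valued form is due to Bourgain [5], and its form for general Schur multipliers to Chuah, Liu and Mei [6].

This paper concerns the refinement of the Marcinkiewicz theorem found by Coifman, Rubio de Francia and Semmes [7]. Suppose that $m:\mathbb Z\to\mathbb C$ is bounded and has uniformly bounded $s$-variation on the dyadic intervals. In its periodic form, their theorem says that the Fourier multiplier $T_m$ is bounded on $L^p(\mathbb T)$ whenever $1<p<\infty$ and

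$$\Big|\frac1p-\frac12\Big|<\frac1s. \tag{1.1}$$

The proof uses Rubio de Francia's square function inequality [20]. This method extends to a large class of Banach function spaces [1, 11]. For $L^p(\mathbb T;S^p)$, interpolation between Bourgain's theorem and the trivial case $p=2$ gives only

$$\Big|\frac1p-\frac12\Big|<\frac1{2s}. \tag{1.2}$$

Results of this kind, for interpolation spaces between a Hilbert space and a UMD space, are due to Berkson and Gillespie [3] and to Hytönen and Potapov [11]. See [9] for recent developments. To our knowledge, it was not known whether the range (1.2) can be enlarged towards (1.1).

We show that it cannot be enlarged at all. The result may be summarized as follows (Theorem 5.1 is the complete statement):

*for every $1<s<\infty$ there is a bounded symbol $m$, of uniformly bounded $s$-variation on the dyadic intervals, such that $T_m$ is bounded on $L^p(\mathbb T;S^p)$ exactly when* (1.2) *holds.*

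For instance, when $s=2$ every such multiplier is bounded on $L^p(\mathbb T)$ for all $1<p<\infty$, whereas the range for Schatten classes is $4/3<p<4$. Multipliers that are bounded but not completely bounded were first obtained by Pisier [18] from $\Lambda(p)$-sets. Here they arise within a classical regularity class.

The theorem comes from a sharp quantitative estimate. If a symbol is bounded by $1$ and its rows have variation at most $K$, then the largest possible norm of the Schur multiplier on $S^p$ is of order $K^{|1-2/p|}$.

For the upper bound we use the device behind Randrianantoanina's weak-type inequality for conditioned square functions [19]. Cuculescu's projections [8] are formed at all dyadic heights, and successive infima turn them into a family of disjoint projections. An operator is then estimated through its blocks on either side of the diagonal. This gives the exponent $|1-2/p|$ with no loss, which is needed for the negative result at the endpoint of (1.2).

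The lower bound is a new construction. We repeatedly replace two rows with alternating pieces by their normalized sum and difference. The matrix remains a partial isometry, but each round adds a fixed amount to the normalized fourth moment of its image under a suitable multiplier. The labels of the pieces perform a random walk. After $n$ rounds the fourth moment has therefore grown by a factor of order $n$, while only $O(\sqrt n)$ pieces matter in each row. Ramsey's theorem supplies enough pairs of rows whose pieces alternate.

Section 2 fixes notation and lists the results that we quote. Section 3 contains the upper estimates, and Section 4 shows that they are optimal. The multiplier theorem is proved in Section 5, and Section 6 collects remarks and questions.

## 2. Preliminary definitions.

For a possibly rectangular matrix $x$, put $|x|^2=x^*x$ and $\|x\|_p=(\operatorname{tr}|x|^p)^{1/p}$. The operator norm is $\|x\|_\infty$. If $v$ is a row vector, then $|v|^2=v^*v$ is a matrix of rank at most one, and $\|v\|$ is the Euclidean length of $v$. Constants $C,c>0$ depend only on the exponents involved.

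For a function $m$ on a totally ordered set and $1\le s<\infty$, let

$$\|m\|_{V^s}=\sup_t|m(t)|+\sup_{t_0<\dots<t_J}\Big(\sum_{i=1}^J|m(t_i)-m(t_{i-1})|^s\Big)^{1/s}.$$

Composition with a monotone map does not increase this norm. Extension by zero from an interval multiplies it by at most $3$.

Let $R$ be a finite set and $T$ a finite totally ordered set. A *finite symbol* is a function $M:R\times T\to\mathbb C$. It acts on $R\times T$ matrices by $M\circ x=[M(k,t)x_{kt}]$. We write $\|M\|_{(p)}$ for the norm of this map with respect to $\|\cdot\|_p$, and

$$\|M\|_{\mathrm{row},s}=\max_{k\in R}\|M(k,\cdot)\|_{V^s}.$$

We have $\|M\|_{(2)}=\max|M|$ and, by duality, $\|M\|_{(p)}=\|M\|_{(p')}$. By interpolation, $\|M\|_{(p)}$ is a nondecreasing function of $|1/p-1/2|$.

The following decomposition is essentially that of [7].

**Lemma 2.1.** *If $T$ is finite and $m:T\to\mathbb C$ satisfies $\|m\|_{V^s}\le1$, then $m=\sum_{\nu\ge0}m_\nu$ with*

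$$\max|m_\nu|\le3\cdot2^{-\nu/s},\qquad \|m_\nu\|_{V^1}\le15\cdot2^{\nu-\nu/s}.$$

*Proof.* Define a step function $f_\nu$ as follows. Start with the first value of $m$ and keep it until $m$ differs from it by more than $2^{-\nu/s}$. Then reset to the current value of $m$ and continue. We have $|m-f_\nu|\le2^{-\nu/s}$, and $f_\nu$ has fewer than $2^\nu$ jumps.

Put $m_0=f_0$ and $m_\nu=f_\nu-f_{\nu-1}$. Then $|m_\nu|\le 3\cdot2^{-\nu/s}$ and $m_\nu$ has at most $2^{\nu+1}$ jumps. This gives both bounds. □

The dyadic intervals of $\mathbb Z$ are $\Delta_0=\{0\}$, $\Delta_j=[2^{j-1},2^j)\cap\mathbb Z$ and $\Delta_{-j}=-\Delta_j$, for $j\ge1$. For $m:\mathbb Z\to\mathbb C$ let $\|m\|_{\Delta,s}=\sup_j\|m|_{\Delta_j}\|_{V^s}$. For $M:\mathbb Z^2\to\mathbb C$ let

$$\|M\|_{\Delta,s}=\sup_{k\in\mathbb Z}\max\big\{\|M(k,k-\cdot)\|_{\Delta,s},\ \|M(k+\cdot,k)\|_{\Delta,s}\big\}.$$

The completely bounded norm $\|M\|_{cb,p}$ is the supremum over $d$ of the $S^p$-norm of $x\mapsto M\circ x$ on finitely supported $\mathbb Z\times\mathbb Z$ matrices with $d\times d$ matrix entries.

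We shall use three known facts.

(F1) Let $2\le p<\infty$, let $x$ be such a matrix, and let $x_j$ be its part on $\{(k,l):k-l\in\Delta_j\}$. With constants depending only on $p$,

$$\|x\|_p\approx\max\Big\{\Big\|\Big(\sum_j|x_j|^2\Big)^{1/2}\Big\|_p,\ \Big\|\Big(\sum_j|x_j^*|^2\Big)^{1/2}\Big\|_p\Big\}.$$

This is Bourgain's Littlewood–Paley inequality [5] for the function $z\mapsto[x_{kl}z^{k-l}]$, combined with the noncommutative Khintchine inequality [14].

(F2) If $M(k,l)=m(k-l)$, the norm of $T_m$ on $L^p(\mathbb T;S^p)$ equals $\|M\|_{cb,p}$ [16].

(F3) For $2\le p<\infty$, the average of $\|\sum_\nu\pm z_\nu\|_p^p$ over all signs is at least $\sum_\nu\|z_\nu\|_p^p$. This follows by iterating the Clarkson–McCarthy inequality [15].

## 3. A factorization for functions of bounded variation.

In this section $T=\{1,\dots,N\}$, and a function on $T$ is identified with a diagonal matrix. All of our upper estimates follow from the next theorem. Its essential feature is that $w$ does not depend on $m$.

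**Theorem 3.1.** *Let $2<r<\infty$ and $K\ge1$. For every positive $T\times T$ matrix $b$ there is a positive matrix $w$ such that:*

(α) $\|w\|_r\le C_rK^{2/r}\|b\|_r$;

(β) *whenever $\max|m|\le1$ and $\|m\|_{V^1}\le K$, we can write $bm=zw$ with $\|z\|_\infty\le C_r$.*

### 3.1. The projections.

We begin with Cuculescu's construction [8] for the corners of a matrix.

**Lemma 3.2.** *For every positive matrix $g$ there is a projection $q$ with $\operatorname{tr}(1-q)\le\operatorname{tr}g$ and*

$$\|g^{1/2}mq\|_\infty\le\|m\|_{V^1}\qquad\text{for all }m:T\to\mathbb C.$$

*Proof.* Let $P_t$ be the projection onto the first $t$ coordinates. Put $\rho_0=0$ and

$$d_t=\chi_{(1,\infty)}\big((P_t-\rho_{t-1})g(P_t-\rho_{t-1})\big),\qquad \rho_t=\rho_{t-1}+d_t.$$

By induction, the $d_t$ are disjoint projections and $\rho_t\le P_t$. Moreover,

$$d_t\le d_tgd_t,\qquad (P_t-\rho_t)g(P_t-\rho_t)\le1.$$

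Let $q=1-\rho_N$. The first inequality gives $\operatorname{tr}(1-q)\le\operatorname{tr}g$. Since $P_tq=(P_t-\rho_t)q$, the second gives $\|g^{1/2}P_tq\|_\infty\le1$ for every $t$. It remains to write

$$m=m(N)P_N+\sum_{t<N}\big(m(t)-m(t+1)\big)P_t.\qquad\square$$

Fix $\sigma$ with $1<\sigma<r/2$, depending only on $r$. For $n,j\in\mathbb Z$ set

$$e_n=\chi_{(2^{n-1},2^n]}(b),\qquad g_j=K^2\sum_{n>j}4^{\sigma(n-j)}e_n.$$

Let $q_j$ be the projection that Lemma 3.2 associates with $g_j$. For large $j$ we have $g_j=0$ and $q_j=1$. As in [19], define

$$Q_j=\bigwedge_{i\ge j}q_i,\qquad p_j=Q_j-Q_{j-1}.$$

The $p_j$ are disjoint projections, and only finitely many are nonzero. Their sum is $1-Q_{-\infty}$, where $Q_{-\infty}=\bigwedge_jQ_j$. We take

$$w=\sum_j2^jp_j.$$

### 3.2. Proof of the two estimates.

**Proposition A.** *The matrix $w$ satisfies* (α).

*Proof.* We have

$$\operatorname{tr}p_j\le\sum_{i\ge j-1}\operatorname{tr}(1-q_i)\le\sum_{i\ge j-1}\operatorname{tr}g_i\le CK^2\sum_{n\ge j}4^{\sigma(n-j)}\operatorname{tr}e_n.$$

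Since $2\sigma<r$, it follows that

$$\|w\|_r^r=\sum_j2^{jr}\operatorname{tr}p_j\le CK^2\sum_n2^{nr}\operatorname{tr}e_n\sum_{d\ge0}2^{-(r-2\sigma)d}\le CK^2\|b\|_r^r.\qquad\square$$

**Proposition B.** *The matrix $w$ satisfies* (β).

*Proof.* For $n>j$ we have $e_ng_j^{1/2}=K2^{\sigma(n-j)}e_n$. Since $Q_j\le q_j$, Lemma 3.2 gives

$$\|e_nmQ_j\|_\infty\le2^{-\sigma(n-j)}\qquad(n>j). \tag{3.1}$$

Letting $j\to-\infty$ shows that $bmQ_{-\infty}=0$. Thus $bm=zw$, where

$$z=\sum_j2^{-j}bmp_j=\sum_{d\in\mathbb Z}z_d,\qquad z_d=\sum_j2^{-j}be_{j+d}\,mp_j.$$

The summands of $z_d$ have disjoint left supports and disjoint right supports, so $\|z_d\|_\infty$ is the largest of their norms. For $d\le0$ this is at most $2^d$, because $|m|\le1$. For $d>0$ it is at most $2^{(1-\sigma)d}$, by (3.1). Since $\sigma>1$, these bounds are summable. □

Theorem 3.1 is proved. We turn to its consequences for Schur multipliers.

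**Corollary 3.3.** *Let $1<p<\infty$ and $K\ge1$. If $M$ is a finite symbol with $\max|M|\le1$ and $\|M\|_{\mathrm{row},1}\le K$, then $\|M\|_{(p)}\le C_pK^{|1-2/p|}$.*

*Proof.* By duality we may assume that $1<p<2$. Define $r$ by $1/p=1/2+1/r$. Given $x$ with polar decomposition $u|x|$, write $x=ab$ with $a=u|x|^{p/2}$ and $b=|x|^{p/r}$. Then $\|a\|_2\|b\|_r=\|x\|_p$.

Let $w$ be given by Theorem 3.1, and let $a_k$ be the $k$th row of $a$. The $k$th row of $M\circ x$ is

$$a_k\,b\,M(k,\cdot)=a_kz_kw,\qquad\|z_k\|_\infty\le C.$$

Hence $M\circ x=a'w$ with $\|a'\|_2\le C\|a\|_2$. Hölder's inequality gives $\|M\circ x\|_p\le CK^{2/r}\|x\|_p$. □

**Corollary 3.4.** *Let $1<p,s<\infty$, and let $M$ be a finite symbol with $\|M\|_{\mathrm{row},s}\le1$.*

(i) *If $|1/p-1/2|<1/(2s)$, then $\|M\|_{(p)}\le C$.*

(ii) *If $|1/p-1/2|=1/(2s)$, then $\|M\circ x\|_{p,\infty}\le C\|x\|_{p,1}$ in the Schatten–Lorentz norms.*

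*Proof.* Apply Lemma 2.1 to each row to write $M=\sum_\nu M_\nu$. By Corollary 3.3,

$$\|M_\nu\|_{(q)}\le C_q\,2^{\nu(|1-2/q|-1/s)}\qquad(1<q<\infty).$$

Summing with $q=p$ gives (i).

For (ii) we use Bourgain's summation argument [4]. For a small $\alpha>0$, choose $p_0,p_1$ on the same side of $2$ as $p$, with $|1-2/p_0|=1/s-\alpha$ and $|1-2/p_1|=1/s+\alpha$. Then $1/p$ is the midpoint of $1/p_0$ and $1/p_1$. The $K$-functional of $M\circ x$ at $t$, for the couple $(S^{p_0},S^{p_1})$, is at most

$$C\sum_\nu\min\big\{2^{-\alpha\nu}\|x\|_{p_0},\ t2^{\alpha\nu}\|x\|_{p_1}\big\}\le C\big(t\|x\|_{p_0}\|x\|_{p_1}\big)^{1/2}.$$

By the $J$-method [2, Section 3.5], the multiplier maps $(S^{p_0},S^{p_1})_{1/2,1}=S^{p,1}$ into $(S^{p_0},S^{p_1})_{1/2,\infty}=S^{p,\infty}$. □

**Remark 3.5.** For fixed $K$, Theorem 3.1 is a form of Junge's Doob inequality [13] for the corners of a matrix. What matters here is the dependence on $K$. Dirksen [10] used dyadic families of projections to build majorants in a similar way. Tian [21] has recently applied Cuculescu's projections to weak-type estimates for Schur multipliers.

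## 4. Best constants for symbols of bounded variation.

Let $\kappa_p(K)$ be the supremum of $\|M\|_{(p)}$ over all finite symbols with $\max|M|\le1$ and $\|M\|_{\mathrm{row},1}\le K$.

**Theorem 4.1.** *Let $1<p<\infty$ with $p\ne2$.*

(i) *For all $K\ge1$, we have $c_pK^{|1-2/p|}\le\kappa_p(K)\le C_pK^{|1-2/p|}$.*

(ii) *If $1/s=|1-2/p|$, then $\|M\|_{(p)}$ is unbounded on the set of finite symbols with $\|M\|_{\mathrm{row},s}\le1$.*

We first construct a single matrix that is extremal at $p=4$ for many values of $K$ at once. Corollary 3.3 then carries the estimate to all exponents.

### 4.1. The case $p=4$.

Given an integer $n\ge2$, let $h$ be the indicator of $\{x\in\mathbb Z:|x|\le5\sqrt n\}$, and put

$$\phi_\theta(x)=e^{i\theta x}h(x),\qquad 0<\theta\le\pi/4.$$

**Proposition C.** *For every $n\ge2$ there are a finite set $R$, a finite totally ordered set $T$, nondecreasing maps $\xi_k:T\to\mathbb Z$ for $k\in R$, an integer $F\ge1$, and a random $R\times T$ matrix $Y$ taking finitely many values, such that:*

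(a) *$Y^*Y$ is a projection of rank $F$;*

(b) *for every $0<\theta\le\pi/4$, the matrix $Z_\theta=[\phi_\theta(\xi_k(t))Y_{kt}]$ satisfies*

$$\mathbb E\|Z_\theta\|_4^4\ge\frac{n\theta^2}{32}\,F.$$

We need a family of increasing tuples whose subtuples of equal length have almost the same distribution. Such distributions were constructed, with quantitative bounds, by Jakobsen [12]. We include a short qualitative proof. For $\tau=(\tau_1,\dots,\tau_\ell)$ and $A\subset\{1,\dots,\ell\}$, write $\tau_A$ for the subtuple indexed by $A$.

**Lemma 4.2.** *Given $\ell\ge1$ and $\delta>0$, there are $N$ and a finite nonempty family $(\tau^B)_{B\in\mathcal B}$ of strictly increasing $\ell$-tuples in $\{1,\dots,N\}$, repetitions allowed, with the following property. Whenever $|A|=|A'|\ge1$, equal members of the families $(\tau^B_A)_B$ and $(\tau^B_{A'})_B$ can be paired one-to-one so that at most $\delta|\mathcal B|$ members of each family are left over.*

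*Proof.* For a probability measure $\mu$ on the increasing $\ell$-tuples, let $\mu_A$ be the law of $\tau_A$. Put

$$\Phi(\mu)=\sum_{|A|=|A'|\ge1}\|\mu_A-\mu_{A'}\|_1.$$

By the minimax theorem,

$$\min_\mu\Phi(\mu)=\max_f\min_\tau\sum_{|A|=|A'|\ge1}\big(f_{A,A'}(\tau_A)-f_{A,A'}(\tau_{A'})\big),$$

where each $f_{A,A'}$ ranges over the $[-1,1]$-valued functions on the $|A|$-element subsets of $\{1,\dots,N\}$.

Fix $f$ and let $\eta=4^{-\ell}\delta/2$. Colour each set $E$ with $1\le|E|\le\ell$ by the list of integers $\lfloor f_{A,A'}(E)/\eta\rfloor$ with $|A|=|A'|=|E|$. The number of possible colours depends only on $\ell$ and $\delta$.

Apply Ramsey's theorem successively to the sizes $1,\dots,\ell$. If $N$ is large in terms of $\ell$ and $\delta$, we obtain an $\ell$-element set $\tau$ whose subsets of each given size have the same colour. For this $\tau$ the sum above is at most $4^\ell\eta=\delta/2$.

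Consequently some $\mu$ with rational weights has $\Phi(\mu)\le\delta$. Take a family whose empirical distribution is $\mu$. A maximal pairing leaves $\frac12\|\mu_A-\mu_{A'}\|_1|\mathcal B|$ members on each side. □

*Proof of Proposition C.* Apply Lemma 4.2 with $\ell=2n$ and $\delta=1/n$, and put $\beta=|\mathcal B|$. The columns will be created during the construction, and each will have a *position* in $\{1,\dots,N\}$. At the end they are ordered by position, with ties broken arbitrarily. This ordered set is $T$.

*Step 1: Strings.* Let $(\zeta_j)_{j\ge0}$ be the simple random walk started at $0$, and put $\pi_j(x)=\mathbb P(\zeta_j=x)$. Split $X_j=\{-j,-j+2,\dots,j\}$ into

$$X_j^0=\{x\in X_j:x\equiv j \pmod 4\},\qquad X_j^1=X_j\setminus X_j^0.$$

For $j\ge1$, each of these sets has $\pi_j$-measure $1/2$.

A *string* $y$ of level $j\ge1$ and class $c\in\{0,1\}$ consists of the following data, indexed by $x\in X_j^c$:

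- disjoint intervals $W_x\subset\{1,\dots,N\}$, increasing with $x$, called its *windows*;
- row vectors $y_x$, supported on the columns whose position lies in $W_x$, with $\|y_x\|^2=2\pi_j(x)$.

For $\psi:\mathbb Z\to\mathbb C$ we write $y[\psi]=\sum_x\psi(x)y_x$.

Given any system of windows, we can make a *fresh* string with those windows. We create one new column in each $W_x$, and let $y_x$ be $\sqrt{2\pi_j(x)}$ times the corresponding basis vector.

*Step 2: Gates.* For $1\le j\le n-1$ and $B\in\mathcal B$ we introduce a *gate* $g=(j,B)$ of level $j$. It carries an independent uniform random sign $\varepsilon_g$ and the intervals

$$W_{-j+2i}=[\tau^B_{2i+1},\tau^B_{2i+2}],\qquad 0\le i\le j.$$

Its inputs are two strings $u,v$ of level $j$ and classes $0,1$. They must have windows $(W_x)_{x\in X_j^0}$ and $(W_x)_{x\in X_j^1}$, respectively. In particular, all the vectors $u_x$ and $v_{x'}$ have disjoint supports. The outputs are

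$$y^+_x=\frac{u_{x-1}+\varepsilon_gv_{x+1}}{\sqrt2}\quad(x\in X_{j+1}^0),\qquad y^-_x=\frac{u_{x+1}-\varepsilon_gv_{x-1}}{\sqrt2}\quad(x\in X_{j+1}^1).$$

The window of $y_x^\pm$ is the smallest interval containing $W_{x-1}\cup W_{x+1}$. Terms and intervals whose indices lie outside $X_j$ are omitted.

The windows of each output are disjoint and increasing. Also,

$$\|y^\pm_x\|^2=\pi_j(x-1)+\pi_j(x+1)=2\pi_{j+1}(x).$$

Thus $y^+$ and $y^-$ are strings of level $j+1$ and classes $0$ and $1$.

We now connect the gates. Those of level $1$ receive fresh strings. Let $2\le j\le n-1$ and $c\in\{0,1\}$. The window endpoints of the class $c$ output of the gate $(j-1,B)$ form a subtuple $\tau^B_A$. The window endpoints required for the class $c$ input of the gate $(j,B)$ form a subtuple $\tau^B_{A'}$. The sets $A,A'$ do not depend on $B$, and both have $2|X_j^c|$ elements.

By Lemma 4.2, we can supply all but at most $\beta/n$ of these inputs with distinct outputs having exactly the required windows. The remaining inputs receive fresh strings. None of these choices depends on the signs. The total number $F$ of fresh strings satisfies

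$$F\le2\beta+2(n-2)\beta/n\le4\beta. \tag{4.1}$$

Call an output *terminal* if it is not used as an input.

*Step 3: The matrix.* For every terminal string $y$ of level $j$ and every $\omega\in\{-1,1\}^{n-j}$, the matrix $Y$ has a row $k=(y,\omega)$ equal to $2^{-(n-j)/2}y[1]$. On the columns with position in the window $W_x$ of $y$, put

$$\xi_k=x+\omega_1+\dots+\omega_{n-j}.$$

Extend $\xi_k$ to a nondecreasing integer-valued function on $T$.

Fix $\phi:\mathbb Z\to\mathbb C$ and let $Z=[\phi(\xi_k(t))Y_{kt}]$. For a string $y$ of level $j$, define the positive matrix

$$\Gamma(y)=\sum_{a}\pi_{n-j}(a)\,\big|y[\phi(\cdot+a)]\big|^2.$$

By construction, $Z^*Z$ is the sum of $\Gamma(y)$ over all terminal strings.

Consider a gate $g$ of level $j$. For any $\psi$, write $u_\pm=u[\psi(\cdot\pm1)]$ and $v_\pm=v[\psi(\cdot\pm1)]$. Then

$$y^+[\psi]=\frac{u_++\varepsilon_gv_-}{\sqrt2},\qquad y^-[\psi]=\frac{u_--\varepsilon_gv_+}{\sqrt2}.$$

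Take $\psi=\phi(\cdot+a)$, expand the squares, and average with respect to $\pi_{n-j-1}(a)$. This gives

$$\Gamma(y^+)+\Gamma(y^-)=\Gamma(u)+\Gamma(v)+\varepsilon_gD_g, \tag{4.2}$$

where

$$D_g=\tfrac12(E_g+E_g^*),\qquad E_g=\sum_{x,x'}G_j(x,x')\,u_x^*v_{x'},$$

and

$$G_j(x,x')=\sum_a\pi_{n-j-1}(a)\Big(\overline{\phi(x+1+a)}\,\phi(x'-1+a)-\overline{\phi(x-1+a)}\,\phi(x'+1+a)\Big).$$

Sum (4.2) over all gates. Every nonterminal output cancels, and we obtain

$$Z^*Z=\sum_{y\text{ fresh}}\Gamma(y)+\sum_g\varepsilon_gD_g. \tag{4.3}$$

If $\phi=1$, then $Z=Y$ and every $D_g$ vanishes. The vectors $y[1]$, for $y$ fresh, are unit vectors with disjoint supports. Hence (4.3) proves (a).

*Step 4: The fourth moment.* The first sum in (4.3) is deterministic, and $D_g$ depends only on the signs of gates of lower level than $g$. The second sum therefore consists of martingale differences. By orthogonality,

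$$\mathbb E\|Z\|_4^4=\mathbb E\|Z^*Z\|_2^2\ge\sum_g\mathbb E\|D_g\|_2^2. \tag{4.4}$$

For a given gate, the matrices $u_x^*v_{x'}$ and their adjoints have pairwise disjoint sets of nonzero entries. Thus

$$\|D_g\|_2^2=\frac12\sum_{x\in X_j^0,\ x'\in X_j^1}|G_j(x,x')|^2\,2\pi_j(x)\,2\pi_j(x'). \tag{4.5}$$

Now let $\phi=\phi_\theta$. Then

$$G_j(x,x')=e^{i\theta(x'-x)}\big(e^{-2i\theta}H_+-e^{2i\theta}H_-\big),$$

where

$$H_\pm=\sum_a\pi_{n-j-1}(a)\,h(x\pm1+a)\,h(x'\mp1+a)\ge0.$$

Taking the imaginary part of the bracket gives

$$|G_j(x,x')|\ge(H_++H_-)\sin2\theta\ge(H_++H_-)\theta.$$

By Chebyshev's inequality, $\mathbb P(|\zeta_i|>2\sqrt n)\le1/4$ for all $i\le n$. This has two consequences. First, $H_\pm\ge3/4$ whenever $|x|,|x'|\le2\sqrt n$. Second, the sum of $2\pi_j(x)$ over $x\in X_j^c$ with $|x|\le2\sqrt n$ is at least $1/2$. Hence (4.5) yields

$$\|D_g\|_2^2\ge\frac12\Big(\frac{3\theta}2\Big)^2\frac14\ge\frac{\theta^2}4.$$

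There are $(n-1)\beta\ge nF/8$ gates, by (4.1). Assertion (b) now follows from (4.4). □

### 4.2. The other exponents.

With the notation of Proposition C, define

$$N_q(Z)=\big(F^{-1}\,\mathbb E\|Z\|_q^q\big)^{1/q}.$$

Note that $\|Y\|_q=F^{1/q}$ for every value of the signs.

**Proposition D.** *Let $2<p<\infty$ and $0<\theta\le\pi/4$. If $K=\theta\sqrt n\ge1$, then $N_p(Z_\theta)\ge c_pK^{1-2/p}$.*

*Proof.* We have

$$\|\phi_\theta\|_{V^1}\le3+10\,\theta\sqrt n\le13K. \tag{4.6}$$

Since the $\xi_k$ are monotone, Corollary 3.3 gives $N_q(Z_\theta)\le C_qK^{1-2/q}$ for $2\le q<\infty$. Proposition C gives $N_4(Z_\theta)\ge cK^{1/2}$, which settles the case $p=4$.

Otherwise, take $q=2$ if $p>4$ and $q=6$ if $p<4$. Write $1/4=(1-\eta)/p+\eta/q$ with $0<\eta<1$. Hölder's inequality gives

$$cK^{1/2}\le N_p(Z_\theta)^{1-\eta}\big(C_qK^{1-2/q}\big)^\eta.$$

Since $1/2=(1-\eta)(1-2/p)+\eta(1-2/q)$, the assertion follows. □

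*Proof of Theorem 4.1.* By duality we may assume that $p>2$.

(i) The upper bound is Corollary 3.3. For $K\le13$, the constant symbol gives the lower bound. For $K>13$, choose $n$ so large that $\theta=K/(13\sqrt n)\le\pi/4$. Then apply (4.6) and Proposition D, and select a value of $Y$ for which $\|Z_\theta\|_p^p$ is at least its mean.

(ii) Here $1/s=1-2/p$, so $s>1$. Given $J\ge1$, take $n=4^{J+1}$ and $\theta_\nu=2^\nu/\sqrt n$ for $1\le\nu\le J$. For any choice of signs, consider

$$\phi(x)=\sum_{\nu=1}^J\pm2^{-\nu/s}\phi_{\theta_\nu}(x)=h(x)\,\Psi(x/\sqrt n),\qquad \Psi(u)=\sum_{\nu=1}^J\pm2^{-\nu/s}e^{i2^\nu u}.$$

We have $|\Psi|\le C_s$. Since $s>1$, we also have

$$|\Psi(u)-\Psi(u')|\le\sum_{\nu\ge1}2^{-\nu/s}\min\{2,2^\nu|u-u'|\}\le C_s|u-u'|^{1/s}.$$

The $V^s$-norm of $\Psi$ on $[-5,5]$ is therefore bounded independently of $J$ and the signs. So the symbol $M(k,t)=\phi(\xi_k(t))$ satisfies $\|M\|_{\mathrm{row},s}\le C_s$.

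On the other hand, $M\circ Y=\sum_\nu\pm2^{-\nu/s}Z_{\theta_\nu}$. By (F3) and Proposition D, the average of $N_p(M\circ Y)^p$ over the $J$ signs is at least

$$\sum_{\nu=1}^J2^{-\nu p/s}N_p(Z_{\theta_\nu})^p\ge c_p^pJ.$$

Some choice of these signs and of $Y$ gives $\|M\circ Y\|_p\ge c_pJ^{1/p}\|Y\|_p$. Since $J$ is arbitrary, (ii) follows. □

## 5. Multipliers of bounded $s$-variation on dyadic intervals.

We can now prove the result announced in the Introduction. For Fourier multipliers, part (i) is the known range (1.2). For general Schur multipliers it extends the case $s=1$ proved in [6], and we follow the row and column reduction used there. Part (ii) is the main assertion.

**Theorem 5.1.** *Let $1<s<\infty$.*

(i) *If $|1/p-1/2|<1/(2s)$, then every $M:\mathbb Z^2\to\mathbb C$ satisfies*

$$\|M\|_{cb,p}\le C_{p,s}\|M\|_{\Delta,s}.$$

*In particular, $T_m$ is bounded on $L^p(\mathbb T;S^p)$ whenever $\|m\|_{\Delta,s}<\infty$.*

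(ii) *There is $m:\mathbb Z\to\mathbb C$ with $\|m\|_{\Delta,s}<\infty$ that has the following property. For every $1<p<\infty$ with $|1/p-1/2|\ge1/(2s)$, the operator $T_m$ is unbounded on $L^q(\mathbb T;S^p)$ for all $1\le q<\infty$, and the Schur multiplier with symbol $m(k-l)$ is unbounded on $S^p$.*

*Proof.* (i) By duality assume that $p\ge2$. Let $x$ and $x_j$ be as in (F1), and stack the $x_j$ vertically. The resulting finite matrix has $S^p$-norm $\|(\sum_j|x_j|^2)^{1/2}\|_p$.

The stack of the matrices $M\circ x_j$ is obtained from it by a Schur multiplier. In the rows labelled $(j,k)$, its symbol is

$$l\longmapsto M(k,l)\,\chi_{\Delta_j}(k-l),$$

with each value repeated $d$ times consecutively. The $V^s$-norm of this function is at most $3\|M\|_{\Delta,s}$. Corollary 3.4(i) gives

$$\Big\|\Big(\sum_j|M\circ x_j|^2\Big)^{1/2}\Big\|_p\le C\|M\|_{\Delta,s}\Big\|\Big(\sum_j|x_j|^2\Big)^{1/2}\Big\|_p.$$

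The same argument for the adjoints, using the condition on the columns of $M$, controls the other square function. We conclude by (F1) and (F2).

(ii) Define $p_0>2$ by $1-2/p_0=1/s$. By Theorem 4.1(ii), for every $J\ge1$ there is a finite symbol $M_J$ on a set $R_J\times\{1,\dots,N_J\}$ with

$$\|M_J\|_{\mathrm{row},s}\le1,\qquad\|M_J\|_{(p_0)}\ge J.$$

Then $\|M_J\|_{(p)}\ge J$ for every $p$ under consideration.

To the pairs $(J,k)$ with $k\in R_J$, assign distinct powers of two $\lambda_{J,k}>N_J$. Define

$$m(\lambda_{J,k}+t)=M_J(k,t),\qquad1\le t\le N_J,$$

and put $m=0$ elsewhere. Each row of each $M_J$ lies in its own dyadic interval, so $\|m\|_{\Delta,s}\le3$.

The matrix $[m(k-l)]$ contains $M_J$ as the submatrix with rows $\lambda_{J,k}$ and columns $-t$. Its Schur multiplier is therefore unbounded on $S^p$.

Finally, given an $R_J\times\{1,\dots,N_J\}$ matrix $x$, let

$$f(z)=\big[x_{kt}\,z^{\lambda_{J,k}+t}\big]=U(z)\,x\,V(z),\qquad z\in\mathbb T,$$

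where $U(z)$ and $V(z)$ are diagonal unitaries. Then $T_mf(z)=U(z)(M_J\circ x)V(z)$. For every $z$ we have

$$\|f(z)\|_p=\|x\|_p,\qquad\|T_mf(z)\|_p=\|M_J\circ x\|_p.$$

Thus the norm of $T_m$ on $L^q(\mathbb T;S^p)$ is at least $J$, for every $J$. □

## 6. Concluding remarks and open questions.

(i) The counterexample also works on the real line. Extend $m$ to be constant on each interval $[a,a+1)$, $a\in\mathbb Z$. Then multiply the test function $f(e^{iu})$ by a nonzero scalar Schwartz function with spectrum in $(0,1)$.

(ii) The proof of Theorem 5.1(ii) uses a different dyadic interval for every row. It makes no assertion about the smaller class of symbols whose $s$-variation over all of $\mathbb Z$ is finite.

(iii) For symbols controlled by the $s$-variation of their rows, strong type fails at the critical exponents by Theorem 4.1(ii), while restricted weak type holds by Corollary 3.4(ii). We do not know the largest Lorentz space that these multipliers map into $S^{p,\infty}$.

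(iv) Condition (1.2) is necessary on $L^q(\mathbb T;S^p)$ for every $q$, and it is sufficient when $q=p$. We have not determined the full set of admissible pairs $(p,q)$.

(v) The matrices of Proposition C are very large, since they come from Ramsey's theorem. It would be interesting to find the optimal bounds for $d\times d$ matrices, as a function of $d$, outside the range (1.2).
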